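\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Li's theorem on $\pi_1$ of Hamiltonian $S^1$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hui Li proved that a compact connected Hamiltonian $S^1$ manifold $M$, the minimum and maximum of its moment map, and all its symplectic quotients have the same fundamental group. We give a simpler proof. Two nearby quotients are images of one smooth level set, and the two maps kill the same loops. The manifold $M$ needs no argument of its own, because it is a symplectic quotient of $M\times S^2$.
\end{abstract}

\maketitle

Suppose that the circle acts on a compact connected symplectic manifold $(M,\omega)$ with moment map $\phi\colon M\to\mathbb{R}$. For $a\in\phi(M)$, write $M_a=\phi^{-1}(a)/S^1$. Let $F_{\min}$ and $F_{\max}$ be the lowest and highest level sets of $\phi$. We give a short proof of the following result of Li \cite{L1}.

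\begin{theorem}\label{main}
For every $a\in\phi(M)$, regular or critical,
$$\pi_1(M)\cong\pi_1(F_{\min})\cong\pi_1(F_{\max})\cong\pi_1(M_a).$$
\end{theorem}

\begin{remark}
As in \cite{L1}, $\pi_1(M_a)$ refers to the underlying topological space, not to an orbifold structure. Nothing is assumed about the stabilizers or the fixed set.
\end{remark}

We start from two standard facts, which are also the starting point of \cite{L1}. First, $\phi$ is an invariant Morse--Bott function with critical set $M^{S^1}$, its level sets are connected, and its local extrema are global \cite{A}. Second, let $F$ be the set of fixed points in $\phi^{-1}(c)$. By the equivariant Morse--Bott lemma \cite{W}, a neighborhood of $F$ is equivariantly diffeomorphic to a neighborhood of the zero section in a sum $E^+\oplus E^-$ of orthogonal $S^1$ vector bundles over $F$, in such a way that
\begin{equation}\label{model}
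\phi(x,y)=c+|x|^2-|y|^2,\qquad x\in E^+_p,\quad y\in E^-_p,\quad p\in F.
\end{equation}
The ranks may vary between components of $F$. They are even, since the circle fixes no nonzero vector.

In particular, $M_c$ has a basis of contractible open sets. Near a point of $F$, scale $(x,y)$ to zero and then contract a ball in $F$. Elsewhere the level set is smooth, and by the slice theorem $M_c$ is locally a ball modulo a finite linear group.

We need two lemmas. The first belongs to covering space theory.

\begin{lemma}\label{fibers}
Let $X$ be a closed connected manifold and $Y$ a Hausdorff space with a basis of contractible open sets. Let $f\colon X\to Y$ be a continuous surjection whose fibers are connected submanifolds. Then $f_*\colon\pi_1(X)\to\pi_1(Y)$ is onto, and its kernel is the normal subgroup $K$ generated by the loops that lie in fibers.
\end{lemma}

\begin{proof}
Since $f$ is a closed map, we can cover $Y$ by contractible open sets $V_i$ such that each $f^{-1}(V_i)$ lies in a tubular neighborhood of a fiber. Since the fibers are also connected, the preimage of any connected open set is connected, hence path connected.

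Cut a based loop in $Y$ into arcs, each inside some $V_i$. Choose a point of $X$ over each division point, using the base point at both ends, and join consecutive points inside the corresponding $f^{-1}(V_i)$. The image of this loop is homotopic to the given one, because each $V_i$ is simply connected. So $f_*$ is onto.

Clearly $K\subset\ker f_*$. The regular covering of $X$ associated with $K$ is trivial over each fiber, hence over its tubular neighborhood, hence over each $f^{-1}(V_i)$. Its transition functions $f^{-1}(V_i\cap V_j)\to\pi_1(X)/K$ are locally constant, so they are constant over each component of $V_i\cap V_j$. They therefore define a covering of $Y$ that pulls back to the given one. Thus the monodromy $\pi_1(X)\to\pi_1(X)/K$ factors through $f_*$, and $\ker f_*\subset K$.
\end{proof}

The second lemma pushes a regular level down onto a neighboring level. A fixed point counts as an orbit.

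\begin{lemma}\label{push}
Let $\min\phi\le c<\max\phi$. Every $b>c$ close enough to $c$ is a regular value, and there is an equivariant retraction $r\colon\phi^{-1}([c,b])\to\phi^{-1}(c)$ such that the preimage in $\phi^{-1}(b)$ of each orbit in $\phi^{-1}(c)$ is either one orbit or an embedded sphere of dimension at least $3$.
\end{lemma}

\begin{proof}
Take $c=0$, and let $F$ be the (possibly empty) fixed set on this level. Choose $\delta>0$ so that \eqref{model} holds around $C=\{|y|\le|x|\le2\delta\}$. On $M\setminus M^{S^1}$ choose an invariant vector field $v$ with $d\phi(v)=-1$ that equals the fiberwise radial field $(-x/(2|x|^2),0)$ on $C\setminus F$. To get one, patch the radial field with $-\nabla\phi/|\nabla\phi|^2$, using an invariant metric and an invariant cutoff function.

Let $0<b<\delta^2$ be so small that $(0,b]$ contains no critical value, and put $W=\phi^{-1}([0,b])$. The set $B=\{(x,y)\in C\cap W: |y|\le\delta\}$ is a neighborhood of $F$ in $W$. A trajectory of $v$ in $W$ that meets $B$ is a radial segment with $y$ constant, and lies entirely in $B$. The segments with $y=0$ run into $F$. Every other trajectory in $W$ stays away from $F$, so it crosses from level $b$ to level $0$ in time $b$.

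Let $r$ be the identity on $F$, and let it send every other point of $W$ to the lower end of its trajectory. On $B\setminus F$,
$$r(x,y)=\Bigl(\frac{|y|}{|x|}\,x,\;y\Bigr).$$
Both entries have norm $|y|$, so $r$ is continuous at the points of $B$ with $y=0$. At all other points it is continuous because the flow is.

A point of $\phi^{-1}(0)\setminus F$ has exactly one preimage on level $b$, so the preimage of its orbit is one orbit. The preimage of $p\in F$ is the sphere $|x|^2=b$ in $E_p^+$. As $p$ is not a local maximum, this sphere is nonempty, and its dimension is odd. It is invariant and has no fixed points, so if it is a circle, it is one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $c$, $b$ and $r$ as in Lemma~\ref{push}. The level set $X=\phi^{-1}(b)$ is a closed connected manifold. Let $\bar r\colon M_b\to M_c$ be induced by $r$, and apply Lemma~\ref{fibers} to the orbit map $q\colon X\to M_b$ and to $\bar r q\colon X\to M_c$. Every fiber of $q$ lies in a fiber of $\bar rq$. Every fiber of $\bar rq$ is a fiber of $q$ or is simply connected. So the surjections $q_*$ and $\bar r_*q_*$ have the same kernel, and $\bar r_*\colon\pi_1(M_b)\to\pi_1(M_c)$ is an isomorphism.

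Reversing the action replaces $\phi$ by $-\phi$ and gives the same result for $b$ just below $c$. Hence the isomorphism class of $\pi_1(M_a)$ is locally constant, and so constant, on the closed interval $\phi(M)$. The extreme levels are fixed pointwise, so the quotients at the endpoints are $F_{\min}$ and $F_{\max}$. Therefore
\begin{equation}\label{quotients}
\pi_1(F_{\min})\cong\pi_1(M_a)\cong\pi_1(F_{\max})\qquad\text{for all }a\in\phi(M).
\end{equation}

Now shift $\phi$ so that $\phi(M)=[0,m]$. Let the circle act on $S^2$ by the standard rotation, with the area scaled so that the moment map $h$ has image $[0,m+2]$. The diagonal action on $M\times S^2$ has moment map $\phi+h$, whose minimum is a copy of $F_{\min}$. On the level $\phi+h=m+1$, the point of $M$ determines $h\in[1,m+1]$, and the longitude on $S^2$ is arbitrary. This level is thus $M\times S^1$ with the diagonal action, and its quotient is $M$. So \eqref{quotients}, applied to $M\times S^2$, gives $\pi_1(F_{\min})\cong\pi_1(M)$.
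\end{proof}

\begin{remark}
The proof also shows that the inclusion $F_{\min}\subset M$ induces an isomorphism on $\pi_1$, and likewise for $F_{\max}$. For $0\le t\le m+1$, let $z_t\in S^2$ be the point of the zero meridian with $h(z_t)=t$, and define $g_t\colon F_{\min}\to(M\times S^2)_t$ by $g_t(p)=[p,z_t]$. For $b$ near $c$, retracting the maps $g_t$ to level $c$ gives a homotopy from $g_c$ to $\bar r g_b$. So whether $g_t$ induces an isomorphism does not depend on $t$. But $g_0$ is a homeomorphism, and $g_{m+1}$ is the inclusion.
\end{remark}

\begin{remark}
The proof in \cite{L1} passes through the critical levels twice. The first pass treats the quotients, using disk bundle attachments, weighted projective bundles and van Kampen's theorem. The second treats the sublevel sets of $M$, and needs a further lemma for critical sets of index $2$. Godinho and Sousa-Dias \cite{GSD} keep the first pass. They replace the second by a comparison of the kernels of the maps from $\pi_1(\phi^{-1}(a))$ to $\pi_1(M)$ and to $\pi_1(M_a)$, again by induction with van Kampen's theorem. The idea of comparing two kernels on a regular level thus already appears in their work. Li's extensions to compact Lie groups \cite{L2,L3} remove strata one at a time and analyze their links. The proof above uses no attachments, amalgamated products, weighted projective spaces or links. It treats extreme and interior levels together, and it has no second pass.

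The tools have earlier sources. Lemma~\ref{fibers} is an elementary relative of Smale's Vietoris theorem \cite{S}; for the surjectivity see also \cite{CGM}. Loops in orbits are used in \cite{L3} to decide when $\pi_1(M)\to\pi_1(M/G)$ is injective, and descent of coverings is used in \cite{BHP} to prove the analogue of Theorem~\ref{main} for smooth projective varieties. Collapsing a regular quotient onto a singular one is a familiar construction; compare \cite{GS,LT}. The reduction of $M\times S^2$ is Lerman's symplectic cut \cite{Le}, with $S^2$ in place of $\mathbb{C}$, made above the maximum so that nothing is cut off. We have not seen it used before to deduce the statement about $\pi_1(M)$ from the statement about the quotients.
\end{remark}

\end{document}
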